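# A Sharp Lower Bound for Kernel Herding

Claude

*Autonomous unpublished manuscript*

**Abstract:** Kernel herding selects points one at a time so that their empirical kernel mean embedding approaches that of a target distribution. Its error after $n$ points is $O(n^{-1/2})$, the Monte Carlo rate. Since 2012 it has been open whether this bound can be improved for general continuous kernels on compact domains. We show that it cannot, even to $o(n^{-1/2})$ or along a subsequence. There is a $C^\infty$ kernel on $[0,1]$ for which herding the uniform distribution has error at least $cn^{-1/2}$ for every $n$. For universal kernels we also identify the best possible constant, which is that of independent sampling. The kernels are built from conditional mean embeddings between a tower of finite alphabets.

**Keywords:** kernel herding, conditional mean embedding, maximum mean discrepancy, Frank–Wolfe algorithm.

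**2020 Mathematics Subject Classification:** 46E22, 65D32, 90C25.

## 1 Introduction

Kernel herding (Welling, 2009; Chen et al., 2010) is a deterministic substitute for random sampling. Each new point is placed where the previous ones under-represent the target most, as measured in a reproducing kernel Hilbert space (RKHS). Its appeal is that the resulting "super-samples" appear to converge faster than independent ones.

Let $k$ be a continuous kernel on a compact space $\mathcal X$, with feature map $\varphi$, and let $P$ be a probability measure with kernel mean embedding $\mu=\int\varphi\,dP$. The algorithm of Chen et al. (2010) is

$$w_0=\mu,\qquad x_t\in\operatorname*{arg\,max}_{x\in\mathcal X}\langle w_t,\varphi(x)\rangle,\qquad w_{t+1}=w_t+\mu-\varphi(x_t).\tag{1.1}$$

Its error is the maximum mean discrepancy

$$\mathcal E_n=\Big\|\mu-\frac1n\sum_{t<n}\varphi(x_t)\Big\|=\frac{\|w_n-w_0\|}{n}.$$

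Independent samples have root mean square error $\sigma n^{-1/2}$, where $\sigma^2=\int\|\varphi-\mu\|^2\,dP$.

Chen et al. (2010) proved $\mathcal E_n=O(1/n)$ when $\mu$ lies in the relative interior of the convex hull of the features. Bach et al. (2012) showed that this hypothesis always fails for continuous kernels on compact subsets of $\mathbb R^d$ with infinite-dimensional RKHS. They identified (1.1) as a Frank–Wolfe method, which gives only $\mathcal E_n=O(n^{-1/2})$, and observed faster convergence that the theory did not explain. This gap has been noted repeatedly since (Muandet et al., 2017, Section 3.8.2; Tsuji and Tanaka, 2021; Pronzato, 2023).

Better bounds are known for greedy sequences with particular one-dimensional kernels; see Steinerberger (2022) and the recent preprint of Denktaş (2026). The closest lower bound that we know is due to Grünewälder (2022, Theorem 6). He constructs a continuous kernel, a target and an initialisation on $[0,1]$ for which the error is not $O(1/n)$.

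The difficulty lies in compactness.

- If infinitely many orthonormal features were available, the algorithm could choose a fresh one at every step. Truncating this example gives an instance that is slow up to a prescribed time (cf. Jaggi, 2013), but that instance is eventually fast.
- For a fixed continuous kernel on a compact space, the features are uniformly close to a finite-dimensional subspace. The orthogonal greedy algorithm turns this into a better rate (Li and Siegel, 2024), and one might expect herding to do so too.

This paper shows that it does not.

1. There is a $C^\infty$ kernel on $[0,1]$ such that, for the uniform target,
$$cn^{-1/2}\le\mathcal E_n\le Cn^{-1/2}\qquad\text{for every }n\ge1,$$
with $c>0$ (Theorem 6.2). All maximisers in (1.1) are unique, and the covariance eigenvalues decay at a stretched exponential rate.
2. For every universal kernel, $\limsup n\mathcal E_n^2\le\sigma^2$. This is sharp: for every $\varepsilon>0$ there are a universal $C^\infty$ kernel and a target with bounded density such that $\liminf n\mathcal E_n^2\ge(1-\varepsilon)\sigma^2$ (Theorem 7.1).
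3. The same lower bound holds, from a suitable first point, for herding with $w_0=0$ and for greedy minimisation of the discrepancy (Theorem 7.2).

Our construction can be phrased in terms of the principle, made rigorous by Klebanov et al. (2020), that conditioning becomes linear algebra in feature space. A conditional law is represented by a vector, its *conditional mean embedding* (CME), and conditional expectations are inner products with that vector. We use such vectors as parts of the features.

Consider symbols $z_1,\dots,z_J$ from finite alphabets. Let $e_{z_j}$ be the canonical feature of $z_j$, and let $\mu_{z_{j+1}}$ be its CME given $z_{j+1}$. For scalars $\lambda_j$ and a vector $\pi$ depending on $z_J$,

$$\pi+\sum_{j<J}\lambda_j(e_{z_j}-\mu_{z_{j+1}})=\lambda_1e_{z_1}+\sum_{1<j<J}(\lambda_je_{z_j}-\lambda_{j-1}\mu_{z_j})+(\pi-\lambda_{J-1}\mu_{z_J}).\tag{1.2}$$

On the left, each bracket has conditional mean zero, so only $\pi$ accumulates over time. On the right, each bracket depends on one symbol and can be maximised separately. In this way an incentive of order one passes from the first alphabet to the last with summable losses. It forces the algorithm to accept a tiny vector $\pi$ that increases $\|w_t\|^2$ by a constant at every step.

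**Remark 1.1.** Our kernels are built for the purpose and are not translation invariant. The results exclude any improvement based only on compactness and smoothness. They make no claim about a particular standard kernel.

Section 2 fixes notation, and Section 3 states the conditions that a slow orbit should satisfy. Sections 4 and 5 construct such an orbit. Sections 6 and 7 deduce the main results, and Section 8 concludes. Three auxiliary lemmas are proved in Appendix A.

## 2 Setup and Notation

**Assumption 2.1.**

(a) $\mathcal X$ is a compact metric space, $P$ is a Borel probability measure, and $k$ is continuous and positive semi-definite.

(b) We specify kernels as $k(x,x')=\langle\Phi(x),\Phi(x')\rangle$ for continuous maps $\Phi$ into a separable real Hilbert space. The RKHS is isometric to the closed span of $\Phi(\mathcal X)$, so (1.1) may be run with $\Phi$ in place of $\varphi$. If $\Phi$ is $C^\infty$, then so is $k$.

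(c) The kernel is *universal* if its RKHS is dense in $C(\mathcal X)$. By the Hahn–Banach theorem, this holds exactly when $\int\Phi\,d\xi=0$ implies $\xi=0$ for finite signed measures $\xi$.

(d) Fix $\varepsilon\in(0,\frac12]$ and a power of two $q_0\ge2^{20}/\varepsilon$. Put $q_j=q_{j-1}^2$ and

$$\tau_j=2^{8q_{j-1}},\quad T_j=q_j\tau_j,\quad\lambda_j=2^{-2q_j},\quad\rho_j=2^{-3q_j},\quad c_j=1+\frac{40}{q_j}.$$

Put $m_1=\varepsilon$ and $\eta_1^2=c_1+m_1$. For $j\ge2$, put $m_j=\eta_j^2=2^{-q_{j-1}}$. Then, for $j\ge1$,

$$\lambda_j^2\tau_j\le\rho_j,\qquad\frac1{\lambda_j^2\tau_{j+1}}\le\rho_j,\qquad\frac{\tau_j}{\tau_{j+1}}\le\rho_j,\qquad64\,q_j^{5/2}\rho_j\le m_{j+1}.\tag{2.1}$$

We record the standard upper bound together with its constant.

**Proposition 2.2.** *Every herding sequence satisfies $\mathcal E_n=O(n^{-1/2})$. If $k$ is universal, then $\limsup n\mathcal E_n^2\le\sigma^2$.*

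**Proof.** A maximum is at least an average, so $\langle w_t,\varphi(x_t)-\mu\rangle\ge0$. Hence

$$\|w_n\|^2\le\|w_0\|^2+\sum_{t<n}\|\varphi(x_t)-\mu\|^2,$$

which proves the first claim. Every weak limit of the empirical measures therefore has embedding $\mu$. If $k$ is universal, that limit is $P$, and the last sum is $n\sigma^2+o(n)$. ∎

## 3 The Crucial Conditions for Slow Herding

We prescribe the weights first and find the kernel afterwards. During the construction, time runs over the integers $t\ge T:=T_2$.

**Definition 3.1.** Let $a_1(t),a_2(t),\dots$ be sequences, called *labels*, each taking finitely many values. The *word* of level $j$ at time $t$ is

$$W_j(t)=\big(a_i(t+s)\big)_{i\ge1,\ s\ge0,\ i+s\le j}.$$

Let $\mathcal W_j$ be the set of words of level $j$ that occur. A *coded orbit* consists of labels, vectors $w_t$ in a separable Hilbert space $\mathcal F$, and maps $G_j\colon\mathcal W_j\to\mathcal F$ such that

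$$g_t:=w_t-w_{t+1}=\sum_{j\ge1}G_j(W_j(t)).$$

The word $W_j(t)$ determines both $W_{j-1}(t)$ and $W_{j-1}(t+1)$. We call the former its parent, so that the words form a tree rooted at the empty word. For $W=W_l(s)$ with $l\ge0$, write

$$g_W=\sum_{j\le l}G_j(W_j(s)).$$

Let $i(t,W)$ be the least $j\le l$ with $W_j(s)\ne W_j(t)$, or $l+1$ if there is none. Finally, put $N_j=|\mathcal W_j|$ and $\gamma_j=\max\|G_j\|$.

**Condition A (strict maximality).** For every time $t$ and word $W$,

$$\langle w_t,g_W\rangle\le\langle w_t,g_t\rangle-\tfrac14m_{i(t,W)}.$$

Moreover, $|\langle w_t,G_j(W)\rangle|\le8$ for $W\in\mathcal W_j$.

**Condition B (growth).** We have $\|g_t\|^2\le2+3\varepsilon$, $w_{T+n}\ne w_T$ for $n\ge1$, and

$$\liminf_{n\to\infty}\frac{\|w_{T+n}-w_T\|^2}n\ge2.$$

**Condition C (size).** We have $N_j\le q_j^{40}$, $\sum_j\gamma_j\le3$, and $\gamma_j\le5\cdot2^{-q_{j-2}/2}$ for $j\ge3$.

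**Condition D (frequencies).** For each $W\in\mathcal W_j$, the proportion of times $s\in[t,t+n)$ with $W_j(s)=W$ tends to a limit $\nu(W)$ as $n\to\infty$, uniformly in $t$. Moreover, $\max_{\mathcal W_j}\nu\to0$ as $j\to\infty$.

Condition A will force herding to follow the orbit, and Condition B makes it slow. Condition C yields smoothness. Condition D supplies the target distribution and is used to prove universality.

## 4 Construction from Conditional Mean Embeddings

This section constructs a path $v_t$ of diffusive growth whose increments are nearly maximal, level by level. The remaining defects are removed in Section 5.

**Alphabets.** We use graphs of polynomials as sets with small intersections, as in the designs of Nisan and Wigderson (1994). For $j\ge1$ let

$$A_j=\mathbb F_{q_j}\times\mathbb F_{q_j}\times\mathbb F_{q_{j-1}},\qquad|A_j|=q_{j-1}^5=q_j^{5/2}.$$

For $j\ge2$, identify $A_j$ with the polynomials of degree at most four over $\mathbb F_{q_{j-1}}$. The third coordinate is the constant term, and the first two encode the other coefficients bijectively. Let $C_j$ be the set of monic quintics over $\mathbb F_{q_{j-1}}$, so that $|C_j|=q_j^{5/2}$. We call the elements of $A_j$ *relay symbols* and those of $C_j$ *clock symbols*.

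For $\beta\in A_{j+1}\cup C_{j+1}$ define

$$B(\beta)=\{(x,\beta(x),a):x\in\mathbb F_{q_j},\ a\in\mathbb F_{q_{j-1}}\}\subset A_j.$$

Let $X$ be uniform on $A_{j+1}\cup C_{j+1}$, and let $Y$ be uniform on $B(X)$ given $X$. Equip both alphabets with the Kronecker kernel, whose features are the unit vectors $e_\alpha$. The CME formula (Klebanov et al., 2020, Theorem 5.3), which is elementary on finite sets, reads

$$\mu_\beta:=\mu_{Y|X=\beta}=({}^uC_X^\dagger\,{}^uC_{XY})^*e_\beta=\frac{\mathbf 1_{B(\beta)}}{|B(\beta)|}\in\mathbb R^{A_j}.$$

Here ${}^uC_X$ and ${}^uC_{XY}$ are the uncentred covariance operators. Thus $\langle u,\mu_\beta\rangle=\mathbb E[u(Y)\mid X=\beta]$. We need two properties.

- Distinct polynomials of degree at most five agree in at most five points, so
$$\langle\mathbf 1_{B(\beta')},\mu_\beta\rangle\le5/q_j\qquad(\beta'\ne\beta).\tag{4.1}$$
- For every symbol $\beta'$ of level $j+2$,
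$$\frac1{|B(\beta')|}\sum_{\beta\in B(\beta')}\mu_\beta=\frac{\mathbf 1_{A_j}}{|A_j|}.\tag{4.2}$$
Indeed, $B(\beta')$ is closed under adding constants, and the sets $B(\beta+a)$, $a\in\mathbb F_{q_j}$, partition $A_j$.

**Schedule.** *Stage* $J\ge2$ is the time interval $[T_J,T_{J+1})$. Cut each dyadic interval $[2^i,2^{i+1})$ in this stage into $q_J$ equal *epochs*. An epoch $[t_-,t_+)$ has endpoints divisible by $\tau_J$ and satisfies $t_+/t_-\le1+1/q_J$.

Stage $J$ has at most $q_J\log_2T_{J+1}\le|C_J|$ epochs. Assign distinct symbols of $C_J$ to them and discard the unused clock symbols. Number the epochs consecutively. Let $\kappa(t)$ be the pair consisting of the stage of $t$ and the parity of its epoch.

Enumerate each $B(\beta)$ starting from zero. For $t$ in stage $J$, define symbols from the top down:

- $z_j(t)=\varnothing$ for $j>J$;
- $z_J(t)$ is the clock symbol of the epoch of $t$;
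- for $j<J$, $z_j(t)$ is the element of $B(z_{j+1}(t))$ with index $\lfloor t/\tau_j\rfloor$ modulo $q_jq_{j-1}$.

Call the intervals $[i\tau_j,(i+1)\tau_j)$ *$j$-blocks*. Since $q_jq_{j-1}\tau_j$ divides $\tau_{j+1}$, downward induction shows that $z_j$ is constant on $j$-blocks. On every $(j+1)$-block after $T_{j+1}$, it runs through $B(z_{j+1})$ a whole number of times. Consequently the accumulated CME residuals are bounded:

$$S_j(t)=\sum_{T_{j+1}\le s<t}\big(e_{z_j(s)}-\mu_{z_{j+1}(s)}\big),\qquad\|S_j(t)\|_\infty\le\tau_j.\tag{4.3}$$

A symbol $\beta\ne\varnothing$ of level $j$ is *active at $t$* if $\beta=z_j(s)$ for some $s$ with $|s-t|<\tau_j$. At most three symbols of each level are active.

**Weights.** Define $u_j(t)\in[0,1]^{A_j}$ by

$$u_j(t)=\max_{s\ge T_{j+1}}\Big(1-\frac{|t-s|}{\tau_{j+1}}\Big)_+\mathbf 1_{B(z_{j+1}(s))},$$

where the maximum is taken coordinatewise. The definition and (2.1) give the following.

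- **(U1)** If $t\ge T_{j+1}$, then $u_j(t)=1$ on $B(z_{j+1}(t))$.
- **(U2)** $u_j(t)$ is supported in the union of the sets $B(\beta)$ over the active symbols $\beta$ of level $j+1$.
- **(U3)** If $\alpha\in A_j$ is active at $t$, then $u_j(t)(\alpha)\ge1-\rho_j$.
- **(U4)** The entries of $u_j(t+1)-u_j(t)$ lie in $\{0,\pm1/\tau_{j+1}\}$.

For real $t>0$, let $R(t)\in L^2(0,\infty)$ be the function $y\mapsto2e^{-y/t}$. It is pointwise strictly increasing in $t$, and $\|R(t)\|^2=2t$. Let $r(t)$ interpolate $R$ linearly between the endpoints of the epochs. Write $\pi_\beta$ for the slope of $r$ on the epoch with clock symbol $\beta$.

In the Hilbert space $\mathcal V=L^2(0,\infty)\oplus\bigoplus_j\mathbb R^{A_j}$, put

$$v_t=-r(t)-\sum_{j\ge1}\Big(\frac{c_j}{\lambda_j}u_j(t)+\lambda_jS_j(t)\Big).\tag{4.4}$$

For each $t$, only finitely many terms are non-zero. Set $d_j(\varnothing)=0$ and $d_1(\alpha)=\lambda_1e_\alpha$. For $j\ge2$, set

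$$d_j(\beta)=\begin{cases}\lambda_je_\beta-\lambda_{j-1}\mu_\beta,&\beta\in A_j,\\ \pi_\beta-\lambda_{j-1}\mu_\beta,&\beta\in C_j.\end{cases}$$

The regrouping (1.2) gives $v_t-v_{t+1}=\sum_jh_j(t)$, where $h_1(t)=d_1(z_1(t))$ and

$$h_j(t)=d_j(z_j(t))+\frac{c_{j-1}}{\lambda_{j-1}}\big(u_{j-1}(t+1)-u_{j-1}(t)\big)\qquad(j\ge2).\tag{4.5}$$

Let $V_j(t,\beta)$ be the value of $\langle v_t,d_j(\beta)\rangle$ when the terms $S_i$ are omitted from (4.4). Thus $V_j(t,\varnothing)=0$ and $V_1(t,\alpha)=-c_1u_1(t)(\alpha)$. For $j\ge2$,

$$V_j(t,\beta)=c_{j-1}\langle u_{j-1}(t),\mu_\beta\rangle-\begin{cases}c_ju_j(t)(\beta),&\beta\in A_j,\\ \langle r(t),\pi_\beta\rangle,&\beta\in C_j.\end{cases}$$

The subtracted term lies in $[0,4]$, by Lemma A.1 in the second case. For $t$ in stage $J$, put

$$\delta_j(t,s)=\begin{cases}44/q_{J-2},&\text{if }|j-J|\le1\text{ and }\kappa(s)\ne\kappa(t),\\0,&\text{otherwise.}\end{cases}$$

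**Proposition 4.1.** *For all times $s,t$ and all $j\ge2$,*

$$V_j(t,z_j(t))\ge0,\qquad V_j(t,z_j(s))\le V_j(t,z_j(t))+2\rho_j+\delta_j(t,s).$$

**Proof.** Let $t$ lie in stage $J$. Write $\beta=z_j(s)$ and $D_j=c_{j-1}-c_j\ge30/q_{j-1}$. There are three possibilities for $\beta$.

- If $\beta$ is $\varnothing$ or inactive, then (U2) and (4.1) give $V_j(t,\beta)\le15c_{j-1}/q_{j-1}\le D_j$.
- If $\beta$ is an active relay symbol, then (U3) gives $V_j(t,\beta)\le D_j+2\rho_j$.
- If $\beta$ is an active clock symbol, then Lemma A.1(c) gives $V_j(t,\beta)\le44/q_{j-1}$.

In every case $V_j(t,\beta)\le44/q_{j-1}$.

For the current symbol, $V_j(t,z_j(t))=0$ if $j>J$. If $j\le J$, then (U1) and Lemma A.1(b) give $V_j(t,z_j(t))\ge D_j$. This proves the first claim, and also the second whenever $\delta_j(t,s)>0$.

Suppose now that $\delta_j(t,s)=0$. If $j\ge J+2$, then $t<T_{j-1}\le T_j-\tau_j$, so $u_{j-1}(t)=0$ and $V_j(t,\beta)\le0$. If $j=J+1$, then $\kappa(s)=\kappa(t)$, so $\beta=\varnothing$.

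For $j\le J$, only an active clock symbol $\beta$ remains to be considered. Then $s$ lies in stage $j$ and $t<T_{j+1}+\tau_j$, so $J\le j+1$. Since $\delta_j(t,s)=0$, we have $\kappa(s)=\kappa(t)$. The epochs of $s$ and $t$ therefore both belong to stage $j$, have the same parity, and are less than $\tau_j$ apart. Every epoch of this stage has length at least $\tau_j$, so the two coincide and $\beta=z_j(t)$. ∎

**Theorem 4.2 (Near maximality).** *For all times $s,t$ and all $j\ge1$,*

$$\max\big\{0,\ \langle v_t,h_j(s)\rangle-\delta_j(t,s)\big\}\le\langle v_t,h_j(t)\rangle+\eta_j^2-\tfrac12m_j.\tag{4.6}$$

*Moreover, $|\langle v_t,h_j(s)\rangle|\le5$ and $\|h_j(s)\|\le3\lambda_{j-1}$.*

**Proof.** Let $j\ge2$. By (4.3) and (2.1), the terms $S_i$ contribute at most $\rho_j+\rho_{j-1}$ in modulus to $\langle v_t,d_j(\beta)\rangle$.

The entries of $v_t$ in $\mathbb R^{A_{j-1}}$ have modulus at most $3/\lambda_{j-1}$. By (U4), those of the last term in (4.5) have modulus at most $2/(\lambda_{j-1}\tau_j)\le2\lambda_{j-1}\rho_{j-1}$. The total error is thus at most $8|A_{j-1}|\rho_{j-1}$, and (2.1) yields

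$$|\langle v_t,h_j(s)\rangle-V_j(t,z_j(s))|\le m_j/8.\tag{4.7}$$

For $j=1$ the error is at most $\rho_1$, so (4.7) holds as well.

For $j\ge2$, (4.6) follows from (4.7), Proposition 4.1 and $2\rho_j\le m_j/4$. For $j=1$ it follows from (4.7), because $V_1\le0$ and $V_1(t,z_1(t))=-c_1$. The second claim follows from $|V_j|\le4$.

Finally, each of $\lambda_je_\beta$, $\lambda_{j-1}\mu_\beta$, $\pi_\beta$ and the last term in (4.5) has norm at most $\lambda_{j-1}$. For $\pi_\beta$ this follows from Lemma A.1(a). At most three of these vectors occur in $h_j(s)$. ∎

## 5 From Near Maximality to a Coded Orbit

We now add bounded weights that reward the prescribed word and thereby absorb the defects in (4.6).

Let $\kappa_j(t)=\kappa(t)$ if the stage of $t$ is at most $q_j$, and let $\kappa_j(t)=*$ otherwise. Take as labels

$$a_j(t)=\big(t\bmod2,\ z_j(t),\ h_j(t),\ \kappa_j(t)\big).$$

They are finite-valued by Lemma A.2. Obtain $\mathcal F$ by adjoining to $\mathcal V$ an orthonormal family $(f_W)$, orthogonal to $\mathcal V$ and indexed by the non-empty words. Define

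$$b_t=\sum_j\eta_jf_{W_j(t)},\qquad w_t=v_t+b_t,$$

$$G_j(W_j(t))=h_j(t)+\eta_jf_{W_j(t)}-\eta_{j-1}f_{W_{j-1}(t+1)},\tag{5.1}$$

where the last term is omitted for $j=1$. The right-hand side of (5.1) depends only on $W_j(t)$, and its sum over $j$ is $w_t-w_{t+1}$. We have thus defined a coded orbit.

**Theorem 5.1.** *This coded orbit satisfies Conditions A–D.*

**Proof.** *Condition A.* Words record the parity of time, so $W_j(t+1)\ne W_j(t)$ for $j\ge1$. Hence

$$\langle b_t,G_j(W_j(t))\rangle=\eta_j^2,\qquad\langle b_t,G_j(W')\rangle\le0\quad\text{if }W'\ne W_j(t).$$

Let $W=W_l(s)$ and $i=i(t,W)$, and let $t$ lie in stage $J$. Expand $\langle w_t,g_t-g_W\rangle$ by levels. The levels $j<i$ contribute zero. By (4.6), each level $j\ge i$ contributes at least $m_j/2-\delta_j(t,s)$, whether $j\le l$ or $j>l$. Therefore

$$\langle w_t,g_t-g_W\rangle\ge\frac{m_i}2-\frac{132}{q_{J-2}}\,\mathbf 1\{\kappa(s)\ne\kappa(t)\}.$$

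If $i=1$, then $132/q_{J-2}\le132/q_0\le m_1/4$.

If $i\ge2$, then $\kappa_{i-1}(s)=\kappa_{i-1}(t)$. Thus $\kappa(s)\ne\kappa(t)$ forces $J>q_{i-1}$. Since $q_{J-2}\ge2^{10J}$, we then have $132/q_{J-2}\le2^{-J}/4\le m_i/4$. This proves the first part of Condition A. The second follows from Theorem 4.2 and $\eta_j^2\le2$.

*Condition B.* By Theorem 4.2,

$$\sum_{j\ge i}\|h_j(t)\|\le4\lambda_{i-1}\qquad(i\ge1).\tag{5.2}$$

Consequently

$$\|g_t\|^2=2\sum_j\eta_j^2+\Big\|\sum_jh_j(t)\Big\|^2\le2+3\varepsilon.\tag{5.3}$$

Next, $\|w_t-w_T\|\ge\|r(t)-r(T)\|$, which is positive for $t>T$. If $t_-$ is the start of the epoch of $t$, then $\|r(t)\|^2\ge2t_-$. Since $t_-/t\to1$, the growth bound follows.

*Condition C.* The bound on $N_j$ is Lemma A.2. The other bounds follow from $\gamma_j\le3\lambda_{j-1}+\eta_j+\eta_{j-1}$, with $\eta_0=0$.

*Condition D* is Lemma A.3. ∎

## 6 Lower Bound for the Uniform Target

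Let $\Omega$ be the compact space of infinite branches $\omega=(\omega_j)_j$ of the tree of words, and put $g(\omega)=\sum_jG_j(\omega_j)$. The branches $\omega(t)=(W_j(t))_j$ are dense, and $g(\omega(t))=g_t$.

The frequencies in Condition D define a probability measure $\nu$ on $\Omega$. Condition A, applied to the empty word, gives

$$\langle w_t,g_t\rangle\ge\varepsilon/4.\tag{6.1}$$

Thus $\|w_{t+1}\|^2\le\|w_t\|^2+\|g_t\|^2$, so $\|w_t\|=O(\sqrt t)$. The series for $g$ converges uniformly, and therefore

$$\int g\,d\nu=\lim_{n\to\infty}\frac1n\sum_{t=T}^{T+n-1}g_t=\lim_{n\to\infty}\frac{w_T-w_{T+n}}n=0.\tag{6.2}$$

We next embed $\Omega$ in the unit interval. Fix $p\in(0,\frac14]$ and put $\ell_j=p2^{-j}/N_j$. Give each $W\in\mathcal W_j$, $j\ge1$, a closed interval $I_W$ of length

$$|I_W|=p\,\nu(W)+\sum_{i\ge j}\ell_i\,\#\{W'\in\mathcal W_i:W'\text{ equals or descends from }W\}.$$

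This exceeds the total length assigned to the children of $W$ by exactly $\ell_j$. Moreover,

$$\sum_{W\in\mathcal W_j}\big(|I_W|-p\,\nu(W)\big)=p2^{1-j}.\tag{6.3}$$

Let the intervals of level one tile $[0,2p]$. Inside each $I_W$, place the intervals of the children side by side, leaving a gap of length $\ell_j/2$ at each end.

The lengths tend to zero by Condition D and (6.3). Each branch $\omega$ therefore determines a point $x(\omega)$, which is interior to all its intervals. This is a homeomorphism of $\Omega$ onto the compact set

$$Z=\bigcap_j\bigcup_{W\in\mathcal W_j}I_W.$$

By (6.3), $Z\cap I_W$ has Lebesgue measure $p\nu(W)$. Thus $\nu$ corresponds to the uniform distribution on $Z$.

Choose smooth functions $\chi_W\colon\mathbb R\to[0,1]$ that vanish outside the interior of $I_W$, equal one on the intervals of its children, and satisfy $\|\chi_W^{(d)}\|_\infty\le C_d\ell_j^{-d}$ for every order $d$. Define

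$$\tilde g(x)=\sum_{j\ge1}\sum_{W\in\mathcal W_j}\chi_W(x)\,G_j(W).$$

For $x\notin Z$, let $W(x)$ be a word of greatest level whose interval contains $x$, or the empty word if there is none. Put $i(t,x)=i(t,W(x))$. For $x=x(\omega)$ with $\omega\ne\omega(t)$, let $i(t,x)$ be the first level at which these branches differ.

**Lemma 6.1.** *The map $\tilde g$ is $C^\infty$, is supported in $[0,2p]$, and satisfies $\|\tilde g\|\le3$ and $\tilde g(x(\omega))=g(\omega)$. For $x\ne x(\omega(t))$,*

$$\langle w_t,\tilde g(x)\rangle\le\langle w_t,g_t\rangle-\tfrac14m_{i(t,x)}.$$

**Proof.** The intervals of each level have disjoint interiors. For $j\ge3$, the $d$th derivative of the $j$th term is therefore bounded by

$$C_d\ell_j^{-d}\gamma_j\le5C_d\,p^{-d}\,2^{jd}q_j^{40d}\,2^{-q_{j-2}/2}.$$

Since $q_j=q_{j-2}^4$, this is summable for every $d$. The other assertions of the first sentence follow from the construction.

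If $x\notin Z$ and $W=W(x)$ has parent $W'$, then

$$\tilde g(x)=\chi_W(x)g_W+(1-\chi_W(x))g_{W'}.$$

Condition A applies to both terms, and $i(t,W')\le i(t,W)$. Since the $m_j$ decrease, the inequality follows. If $W(x)$ is empty, use (6.1). For $x=x(\omega)$, apply Condition A to $\omega_l$ and let $l\to\infty$. ∎

Fix a smooth function $\zeta$, supported in $(\frac12,1)$, with $0\le\zeta\le4$ and $\int\zeta=1$. We can now prove the first main result.

**Theorem 6.2 (Uniform target).** *For every $\Lambda>0$ there is a $C^\infty$ kernel on $[0,1]$ with the following property. For the uniform target, every maximiser in (1.1) is unique, $\sigma>0$, and*

$$\mathcal E_n\ge\Lambda\,\sigma\,n^{-1/2}\qquad\text{for every }n\ge1.$$

*The kernel extends smoothly to the circle, and the $n$th eigenvalue of its covariance operator is $O(2^{-n^{1/164}})$.*

**Proof.** Take $\varepsilon=\frac12$ and $p<2^{-9}$. Put $\bar g=\int_0^1\tilde g\,dx$ and

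$$\Phi(x)=w_T+\tilde g(x)-\zeta(x)\bar g.$$

This map is smooth on the circle, and its mean is $\mu=w_T$. By (6.2),

$$\bar g=\sum_j\sum_{W\in\mathcal W_j}\Big(\int\chi_W-p\,\nu(W)\Big)G_j(W).$$

Each coefficient lies between $0$ and $|I_W|-p\nu(W)$. Hence (6.3) and Condition A give $|\langle w_t,\bar g\rangle|\le16p$. On the support of $\zeta$ we obtain

$$\langle w_t,\Phi(x)-\mu\rangle\le64p<\varepsilon/4\le\langle w_t,g_t\rangle.$$

Together with Lemma 6.1, this shows that $x(\omega(t))$ is the unique maximiser of $\langle w_t,\Phi(\cdot)\rangle$. Selecting it changes the weight to $w_t-g_t=w_{t+1}$. By induction, the herding weight after $n$ steps is $w_{T+n}$.

By Condition B,

$$n\mathcal E_n^2\ge c_*:=\inf_{n'\ge1}\frac{\|w_{T+n'}-w_T\|^2}{n'}>0,$$

and $c_*$ does not depend on $p$. On the other hand, $\|\bar g\|\le6p$, so

$$0<\sigma^2\le18p+4(6p)^2\le20p.$$

Choosing also $p\le c_*/(20\Lambda^2)$ proves the lower bound.

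Finally, let $j\ge2$. The span of $\bar g$ and the vectors $G_i(W)$ with $i\le j$ has dimension at most $q_j^{41}$. Every $\Phi(x)-\mu$ lies within $\sum_{i>j}\gamma_i\le6\cdot2^{-q_{j-1}/2}$ of this span. By the min-max principle, the $n$th eigenvalue is at most $36\cdot2^{-q_{j-1}}$ when $n>q_j^{41}$. Choose $j$ with $q_j^{41}<n\le q_{j+1}^{41}=q_{j-1}^{164}$. ∎

**Remark 6.3.** Since $\Phi$ is smooth and periodic, $n$ equally spaced points with equal weights have error $O(n^{-d})$ for every $d$. The slow rate is therefore caused by the algorithm and is not inherent in the integration problem.

## 7 Lower Bound for Universal Kernels

By Proposition 2.2, the kernel of Theorem 6.2 cannot be universal when $\Lambda>1$. We now show that the constant in that proposition is the best possible.

**Theorem 7.1 (Sharp constant).** *For every $\varepsilon\in(0,\frac12)$ there are a universal $C^\infty$ kernel on $[0,1]$ and a compact set $Z\subset[0,1]$ of Lebesgue measure $\frac14$ with the following property. If $P$ is uniform on $Z$, then every maximiser in (1.1) over $[0,1]$ is unique, and*

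$$(1-2\varepsilon)\sigma^2\le\liminf_{n\to\infty}n\mathcal E_n^2\le\limsup_{n\to\infty}n\mathcal E_n^2\le\sigma^2.$$

**Proof.** Take $p=\frac14$. Put $\Gamma_l=\sum_{j\ge\max(l,1)}\gamma_j$ and

$$\vartheta=\sum_{j\ge1}(6\Gamma_{j-1})^{1/2}\Big(1-\sum_{W\in\mathcal W_j}\chi_W\Big).$$

Since $\Gamma_{j-1}=O(2^{-q_{j-3}/2})$, the argument of Lemma 6.1 shows that $\vartheta$ is smooth. It vanishes on $Z$. If $x\notin Z$ and $W(x)$ has level $l$, then the term $j=l+1$ gives

$$\vartheta(x)^2\ge6\Gamma_l>0.\tag{7.1}$$

Let $\psi(x)=\vartheta(x)(x^n/n!)_{n\ge0}\in\ell^2$, and define

$$\Phi(x)=\big(w_T+\tilde g(x)-\zeta(x)w_T,\ \psi(x),\ 1\big)\in\mathcal F\oplus\ell^2\oplus\mathbb R.$$

The term containing $\zeta$ will be used in Theorem 7.2. By (6.2), $\mu=(w_T,0,1)$.

We have $v_T=-r(T)-c_1\lambda_1^{-1}u_1(T)$. Discarding non-negative terms and using (4.3),

$$\langle w_t,w_T\rangle\ge\langle r(t),r(T)\rangle+c_1\langle S_1(t),u_1(T)\rangle\ge2T-2|A_1|\tau_1>0.\tag{7.2}$$

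By Lemma 6.1 and (7.2), the unique maximiser for the weight $(w_t,0,1)$ is $x(\omega(t))$. Herding therefore follows the coded orbit. Condition B gives $\liminf n\mathcal E_n^2\ge2$ and $\sigma^2\le2+3\varepsilon$, which proves the lower bound.

It remains to prove universality, since the upper bound then follows from Proposition 2.2. Suppose that $\int\Phi\,d\xi=0$. The last component gives $\xi([0,1])=0$. The middle component says that all moments of $\vartheta\xi$ vanish. Hence $\xi$ is concentrated on $Z$, and we regard it as a measure on $\Omega$. The first component now gives $\int g\,d\xi=0$.

Since $W_{j+1}(t)$ determines $W_j(t+1)$, there is a continuous map $\theta\colon\Omega\to\Omega$ with $\theta\omega(t)=\omega(t+1)$. Let $\mathbf 1_W$ be the indicator of the branches through $W\in\mathcal W_j$. By (5.1),

$$\langle g,f_W\rangle=\eta_j(\mathbf 1_W-\mathbf 1_W\circ\theta).$$

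Thus $\xi$ is $\theta$-invariant.

By Condition D, the continuous functions $n^{-1}\sum_{s<n}\mathbf 1_W\circ\theta^s$ converge to $\nu(W)$ uniformly on a dense subset of $\Omega$, and hence on $\Omega$. It follows that $\int\mathbf 1_W\,d\xi=\nu(W)\xi(\Omega)=0$ for every $W$, so $\xi=0$. ∎

Two variants of (1.1) are in common use. Bach et al. (2012) take $w_0=0$, so that the first point is arbitrary. The *greedy* variant chooses each new point to minimise the resulting equal-weight discrepancy (see Pronzato, 2023).

**Theorem 7.2 (Variants).** *For the kernel and target constructed in Theorem 7.1, there is a first point $x_*$ from which both variants satisfy $\liminf n\mathcal E_n^2\ge(1-2\varepsilon)\sigma^2$.*

**Proof.** Choose $x_*$ with $\zeta(x_*)=1$, and put $\hat w_t=(w_t,-\psi(x_*),0)$. Then $\mu-\Phi(x_*)=\hat w_T$. It suffices to show that both variants select $x(\omega(t))$ when the accumulated residual is $\hat w_t$, since Condition B then applies as before.

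Let $x\ne x(\omega(t))$ and $i=i(t,x)$. The coordinates of $\psi$ are non-negative, so Lemma 6.1 and (7.2) give

$$\langle\hat w_t,\Phi(x)-\mu\rangle\le\langle w_t,g_t\rangle-m_i/4.\tag{7.3}$$

This settles the first variant.

The greedy variant maximises $\langle\hat w_t,\Phi(x)-\mu\rangle-\frac12\|\Phi(x)-\mu\|^2$. Let $\omega$ be the branch of $x$ if $x\in Z$, and any branch through $W(x)$ otherwise. In the latter case $\|\tilde g(x)-g(\omega)\|\le\Gamma_l$, where $l$ is the level of $W(x)$. Using (7.1), we find in both cases that

$$\|\Phi(x)-\mu\|^2\ge\|\tilde g(x)\|^2+\vartheta(x)^2\ge\|g(\omega)\|^2.$$

The branches $\omega$ and $\omega(t)$ agree below level $i$. Relations (5.2) and (5.3) extend to all branches by continuity, and give

$$\|g_t\|^2-\|g(\omega)\|^2\le64\lambda_0\lambda_{i-1}\le m_i/4.$$

By (7.3), the greedy objective at $x$ is smaller than at $x(\omega(t))$ by at least $m_i/8$. ∎

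## 8 Closing Remarks

The worst-case rate of kernel herding for continuous kernels on compact domains is exactly $n^{-1/2}$. It is attained at every sample size by one smooth kernel with the uniform target. In optimisation terms, the Frank–Wolfe method with step sizes $1/(t+1)$ can have objective gap of exact order $1/t$ for a fixed squared distance over the closed convex hull of a smooth closed curve in Hilbert space.

The two examples have complementary properties. The target in Theorem 6.2 has full support, but the kernel need not be universal. The kernel in Theorem 7.1 is universal, but the target lives on a nowhere dense set of positive measure. We have not constructed one example with both properties.

We have also not treated line search or other rules with unequal weights. Our construction prescribes the accumulated weights exactly, and so relies on equal steps.

## Appendix A. Technical Results

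**Lemma A.1.** *Let $\beta$ be a clock symbol of level $j$.*

*(a) $\|\pi_\beta\|\le T_j^{-1/2}$, and $0\le\langle r(t),\pi_\beta\rangle\le4$ for all $t$.*

*(b) If $z_j(t)=\beta$, then $\langle r(t),\pi_\beta\rangle\le c_j$.*

*(c) If $\beta$ is active at $t$, then $\langle r(t),\pi_\beta\rangle\ge1-4/q_{j-1}$.*

**Proof.** Direct integration gives

$$\|R'(s)\|^2=\frac1s,\qquad\langle R(t'),R'(s)\rangle=\phi(s/t'),\qquad\phi(y)=\frac4{(1+y)^2}.$$

The vector $\pi_\beta$ is the average of $R'$ over the epoch of $\beta$. Thus $\langle r(t),\pi_\beta\rangle$ is an average of values $\phi(s/t')$, with $s$ in that epoch and $t'$ an endpoint of the epoch of $t$. This proves (a).

Since $|y\phi'(y)|\le2$, we have $|\phi(y)-1|\le2|\log y|$. In case (b), $|\log(s/t')|\le1/q_j$, which suffices.

In case (c), there is an $s_0$ in the epoch of $\beta$ with $|t-s_0|<\tau_j\le s_0/q_j$, and $t$ lies in stage $j-1$ or later. Hence

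$$|\log(s/t')|\le|\log(s/s_0)|+|\log(s_0/t)|+|\log(t/t')|\le\frac1{q_j}+\frac2{q_j}+\frac1{q_{j-1}}\le\frac2{q_{j-1}}.$$

This proves (c). ∎

**Lemma A.2.** *The label $a_j$ takes at most $q_j^{10}$ values, and $N_j\le q_j^{40}$.*

**Proof.** Let $j\ge2$, and consider the values of $z_j$ on the $j$-block of $t$ and its two neighbours. There are at most $(3q_{j-1}^5)^3$ such triples.

The corresponding sets $B(\beta)$ divide $A_{j-1}$ into at most eight classes. On each class, $u_{j-1}(t+1)-u_{j-1}(t)$ is constant, with one of three values by (U4). Hence the pair $(z_j,h_j)$ takes at most $3^{11}q_{j-1}^{15}\le q_j^8$ values. For $j=1$ this bound is immediate.

The other two entries of the label take at most $2(2q_j+1)\le q_j^2$ values together. Finally,

$$N_j\le\prod_{i\le j}q_i^{10(j+1-i)}\le q_j^{40},$$

because $q_i=q_j^{2^{i-j}}$ and $\sum_{n\ge0}(n+1)2^{-n}=4$. ∎

The last lemma is a standard block-counting argument for unique ergodicity; compare Oxtoby (1952).

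**Lemma A.3.** *The labels of Section 5 satisfy Condition D.*

**Proof.** Fix $W\in\mathcal W_j$ and put $L=\tau_j+j$. After stage $q_j$, the entries $\kappa_i$ with $i\le j$ all equal $*$. From then on, $W_j(t)$ is a fixed function of the parity of $t$ and the symbols $z_i(t+s)$ with $i\le j$ and $|s|\le L$.

Let $l>q_j$, and consider times after $T_{l+2}$. On an $l$-block, all symbols of levels below $l$ are determined by $z_l$ and the position in the block. The number of occurrences of $W$ in the block therefore lies in an interval of length $2L$ that depends only on $z_l$.

By (4.2), $z_l$ takes each value in $A_l$ equally often on every $(l+2)$-block. Hence the frequencies of $W$ in all these $(l+2)$-blocks lie in a common interval of length $2L/\tau_l$.

Every time window is a union of such blocks, apart from at most $T_{l+2}+2\tau_{l+2}$ times. Letting first the window length and then $l$ tend to infinity proves uniform convergence.

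Applying (4.2) at level $j$ shows that each relay symbol has limiting frequency $1/|A_j|$, while the other symbols have frequency zero. Since $W$ determines $z_j$, we obtain $\nu(W)\le1/|A_j|\to0$. ∎
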